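\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Minimizing the Number of Large Unions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which family of $N$ sets of size $k$ generates the fewest unions of size at least $n$? We show that the initial segment of the max-lex order is best for all $N$, $k$ and $n$. This proves the conjecture of Leck, Roberts and Simpson that max-lex minimizes every non-negative non-decreasing weight of the union-closure. When $N=\binom tk$ and $t>k\ge2$ we also find the exact minimum over all families other than the $k$-sets of a $t$-set. In particular, such a family generates at least $2^{t-k+1}-2$ extra unions, and this is sharp. Our main tool is a Kruskal--Katona theorem for Bollob\'as set-pair systems.
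\end{abstract}

\section{Introduction}

For a finite family $\A$ of $k$-sets, write $\gen\A$ for the family of all unions of one or more members of $\A$, and let
$$u_n(\A)=|\{F\in\gen\A:|F|\ge n\}|.$$
We ask how small $u_n(\A)$ can be when $|\A|$ is given. In the \emph{max-lex} order on the $k$-subsets of $\mathbb N$, the set $A$ precedes $B$ if $\max A<\max B$, or if $\max A=\max B$ and $\min(A\triangle B)\in A$. Let $\M_k(N)$ consist of the first $N$ sets in this order. Our main result is that this one family is optimal for every $n$.

\begin{thm}\label{main}
Let $\A$ be a family of $k$-sets of size $N$. Then $u_n(\A)\ge u_n(\M_k(N))$ for every $n$. Equivalently, for every non-negative non-decreasing function $\omega$,
$$\sum_{F\in\gen\A}\omega(|F|)\ \ge\sum_{F\in\gen{\M_k(N)}}\omega(|F|).$$
\end{thm}

This is Conjecture 6 of Leck, Roberts and Simpson \cite{LRS}. The special case $\omega\equiv1$ is an older conjecture of Roberts \cite{Rob}. That case was proved for $k=2$ in \cite{LRS}, and by Ran\dj elovi\'c \cite{Ran} when $N$ is equal or very close to $\binom tk$ and $t$ is sufficiently large in terms of $k$. Other values of $n$ were studied by Jafari \cite{Jaf}. Writing $\binom{n+s-1}k<N\le\binom{n+s}k$, he proved the inequality when $s=1$, when $s=2$ and $k=3$, and when $k\ge3$ and $n>\frac52k^2s$. He also lowered the last bound to order $k^2s/\log k$ for large $k$, and treated further cases on a ground set of minimum size.

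For $N=\binom tk$ the max-lex family is $[t]^{(k)}$, the family of all $k$-subsets of $[t]=\{1,\dots,t\}$. It generates $[t]^{(\ge k)}$, the family of subsets of size at least $k$. Our second result shows that the next best family is
$$\E=\big([t]^{(k)}\setminus\{[k]\}\big)\cup\big\{[k-1]\cup\{t+1\}\big\}.$$

\begin{thm}\label{second}
Let $t>k\ge2$, and let $\A$ be a family of $k$-sets of size $\binom tk$ which is not the family of all $k$-subsets of a $t$-set. Then $u_n(\A)\ge u_n(\E)$ for every $n$. In particular
$$|\gen\A|\ge|[t]^{(\ge k)}|+2^{t-k+1}-2,$$
with equality for $\A=\E$.
\end{thm}

Thus the main theorem of \cite{Ran} holds for every $t$, and in a sharp stability form.

A \emph{set-pair system}, in the sense of Bollob\'as \cite{Bol}, is a sequence of pairs $(A_i,B_i)$ of finite sets such that $A_i\cap B_j=\emptyset$ if and only if $i=j$. We deduce Theorem~\ref{main} from the following more general statement, which is also best possible.

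\begin{thm}\label{pairs}
Let $k\ge2$, and let $(A_i,B_i)_{i=1}^N$ be a set-pair system with $|A_i|\le k$ for all $i$. Then for every $c\ge0$, at least $u_{k+c}(\M_k(N))$ different sets can be obtained by deleting $c$ or more elements from one of the $B_i$.
\end{thm}

No assumption is made here on the sizes of the $B_i$. The proofs use the Kruskal--Katona theorem, Macaulay's theorem and, for Theorem~\ref{second}, Green's hyperplane restriction theorem. Each is stated where it is needed.

\section{Proofs of Results}

Here is the plan. To each $A_i\in\A$ we attach a set $B_i$ which avoids $A_i$ and meets all the other members of $\A$, in such a way that different subsets of the $B_i$ give different unions. This reduces Theorem~\ref{main} to Theorem~\ref{pairs}. The numbers $|B_i|$ turn out to be the degrees of the minimal generators of an ideal in $k+1$ variables. So, by Macaulay's theorem, if some $B_i$ are small then others must be large, and we must show that the large ones make up for the small ones. We do not compare with max-lex one level at a time. Instead we count the subsets of the $B_i$ of size at least $j$, and use downward induction on $j$. The induction works because, for the vectors that arise from max-lex, domination of these tail sums is preserved by taking shadows.

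Theorem~\ref{main} is trivial for $k=1$, so from now on $k\ge2$ is fixed and $N\ge1$. Our first lemma produces the sets $B_i$. Choosing lexicographically least representatives to get a down-set is a familiar device (compare order shattering \cite{ARS}), and a different way of identifying generators by certificates appears in \cite{Jaf}.

\begin{lem}\label{canon}
Let $\A=\{A_1,\dots,A_N\}$ be an antichain of finite sets. Then there is a set-pair system $(A_i,B_i)_{i=1}^N$ and an injection $F$ from $\bigcup_i\mathcal P(B_i)$ to $\gen\A$ with the following property. If $T\subseteq B_i$ and $|B_i\setminus T|=c$, then $\gen\A$ contains a chain $A_i=F_0\subsetneq\dots\subsetneq F_c=F(T)$. In particular $|F(T)|\ge|A_i|+c$.
\end{lem}

\begin{proof}
We may assume that $G=\bigcup_iA_i\subset\mathbb N$. For $T\subseteq G$ let $F(T)$ be the (possibly empty) union of the members of $\A$ that avoid $T$. A member avoids $T$ if and only if it lies in $F(T)$. Hence $F(T)=F(T')$ if and only if $T$ and $T'$ meet the same members of $\A$. Call $T$ \emph{canonical} if it minimizes $\sum_{v\in T}2^v$ among the sets with the same value of $F$. Then $F$ is injective on canonical sets.

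Every subset $T'$ of a canonical set $T$ is canonical. Indeed, if $T''$ met the same members as $T'$ and had a smaller sum, then $(T\setminus T')\cup T''$ would meet the same members as $T$ and have a smaller sum.

Since $\A$ is an antichain, $F(G\setminus A_i)=A_i$. Let $B_i$ be the canonical set with $F(B_i)=A_i$. Then $A_j$ avoids $B_i$ if and only if $A_j\subseteq A_i$, that is, $j=i$. The map $F$ reverses inclusion, so deleting the elements of $B_i\setminus T$ one at a time gives the required chain.
\end{proof}

In the \emph{colex} order, $A<B$ if $\max(A\triangle B)\in B$. The \emph{shadow} of a family of $p$-sets consists of the $(p-1)$-sets contained in its members. Let $\partial_p(x)$ be the size of the shadow of the first $x$ $p$-sets in colex, and put $\partial_0(x)=0$. This shadow is again an initial segment of colex. The Kruskal--Katona theorem \cite{Kat,Kru} says that any $x$ $p$-sets have a shadow of size at least $\partial_p(x)$. For $z\ge1$ put
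$$\kappa_z(w)=\max\{x:\partial_{z+1}(x)\le w\}.$$
We need some standard facts about these functions. Inequalities such as (b) and (d) go back to Clements; see \cite[Chapter 8]{Eng}.

\begin{lem}\label{facts}
Let $p\ge1$, and let all other variables be non-negative integers.
\begin{enumerate}
\item[(a)] If $a\ge p$ and $y\le\binom a{p-1}$, then $\partial_p(\binom ap+y)=\binom a{p-1}+\partial_{p-1}(y)$.
\item[(b)] If $i\le j$, then $\partial_i(x+y)\le\partial_i(x)+\partial_j(y)$.
\item[(c)] For all $a$ and $y$ we have $\partial_p(\binom ap+y)\ge\partial_p(\binom ap)+\partial_{p-1}(y)$.
\item[(d)] If $z\ge1$ and $w\le y\le\binom{p+z}p$, then $\partial_p(y)-\partial_p(y-w)\ge\kappa_z(w)$, with equality when $y=\binom{p+z}p$.
\item[(e)] The shortest colex initial segment of $p$-sets in which $r$ sets avoid the element $1$ has length $r+\partial_p(r)$. Its shadow has size $\partial_p(r)+\partial_{p-1}(\partial_p(r))$.
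\end{enumerate}
\end{lem}

\begin{proof}
For (a), split the segment according to whether a set contains $a+1$.

Placing two initial segments on disjoint ground sets and applying Kruskal--Katona shows that each $\partial_p$ is subadditive. With (a) for large $a$, this gives $\partial_{p-1}(y)\le\partial_p(y)$. This proves (b), and also (c) when $a<p$. When $a\ge p$, group the $y$ sets that follow $[a]^{(p)}$ by their largest element, apply (a) to each group, and use the subadditivity of $\partial_{p-1}$.

For (d), let $C=\binom{p+z}p$. The complements of the last $w$ members of $[p+z]^{(p)}$ are the first $w$ $z$-sets. On removing these $w$ members, a $(p-1)$-set leaves the shadow if and only if all $z$-subsets of its complement are among the first $w$. Hence $\partial_p(C)-\partial_p(C-w)=\kappa_z(w)$. Since $\partial_{z+1}$ is subadditive, $\kappa_z$ is superadditive, and so
$$\partial_p(y)-\partial_p(y-w)=\kappa_z(C-y+w)-\kappa_z(C-y)\ge\kappa_z(w).$$

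For (e), let $r\ge1$, let $\mathcal C$ consist of the first $r$ $p$-subsets of $\{2,3,\dots\}$, and let $S$ be the last of them. The shadow of $\mathcal C$ consists of the $(p-1)$-sets $T\subseteq\{2,3,\dots\}$ with $T\le S\setminus\{\min S\}$, which are those with $T\cup\{1\}<S$. So the segment ending at $S$ consists of $\mathcal C$ and the sets $T\cup\{1\}$ with $T$ in the shadow of $\mathcal C$. Both assertions follow.
\end{proof}

By a \emph{vector} we mean a sequence $x=(x_0,x_1,\dots)$ of non-negative integers with finitely many non-zero entries. We call $x_i$ the entry at \emph{level} $i$. Define
$$\sigma_j(x)=\sum_{i\ge j}x_i,\qquad (\partial x)_i=\partial_{i+1}(x_{i+1}),$$
and write $x\succeq_jX$ if $\sigma_i(x)\ge\sigma_i(X)$ for all $i\ge j$. Say that $X$ is \emph{rigid} if, for every $j\ge0$ and every vector $x\succeq_jX$,
\begin{equation}\label{rigid}
\sum_{i\ge j}\partial_i(x_i)\ge\sum_{i\ge j}\partial_i(X_i).
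\end{equation}
Thus if $X$ is rigid then $x\succeq_{j+1}X$ implies $\partial x\succeq_j\partial X$. By Lemma~\ref{facts}(b), a vector with at most one non-zero entry is rigid. The next lemma lets us build further examples.

\begin{lem}\label{reduce}
Let $0\le q\le a$, and let $X$ be a vector with $X_i\le\binom{a+1}i$ for all $i$ and $X_i\ge\binom ai$ for all $i\le q$. Define the \emph{$(a,q)$-reduction} $X'$ of $X$ by
$$X'_{i-1}=X_i-\binom ai\quad(1\le i\le q),\qquad X'_q=0,\qquad X'_i=X_i\quad(i>q).$$
If $X'$ is rigid then so is $X$.
\end{lem}

\begin{proof}
For $j>q$, inequality \eqref{rigid} is the same for $X$ as for $X'$. The case $j=0$ follows from the case $j=1$. So let $1\le j\le q$, and call the left side of \eqref{rigid} the \emph{cost} of $x$. Among all $x\succeq_jX$ choose one of least cost and, subject to that, with $\sum_{i\ge j}ix_i$ least.

We claim that $x_i\le\binom{a+1}i$ for all $i\ge j$. If $x_i$ exceeds this by $y>0$, move $y$ from level $i$ to level $i-1$. The only tail sum that changes is $\sigma_i$, which becomes $\binom{a+1}i+\sigma_{i+1}(x)\ge\sigma_i(X)$. By Lemma~\ref{facts}(c) the cost at level $i$ falls by at least $\partial_{i-1}(y)$, and by (b) the cost at level $i-1$ rises by at most that much. This contradicts the choice of $x$.

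Next we claim that $x_i\ge\binom ai$ for $j\le i\le q$. Suppose that $w=\binom ai-x_i>0$. Since $x_i<X_i$ and $\sigma_i(x)\ge\sigma_i(X)$, there is a least $p>i$ with $x_p>0$. Move $\min(w,x_p)$ from level $p$ to level $i$. The only tail sums that change are the $\sigma_l$ with $i<l\le p$, and each of them is still at least $\sigma_i(x)-\binom ai\ge\sigma_{i+1}(X)\ge\sigma_l(X)$. If $x_p\le w$, the cost does not rise, by Lemma~\ref{facts}(b). If $x_p>w$, then $2\le x_p\le\binom{a+1}p$, so $p\le a$. Hence $z=a-i\ge1$ and $x_p\le\binom{p+z}p$. By (d), the cost rises by exactly $\kappa_z(w)$ at level $i$ and falls by at least $\kappa_z(w)$ at level $p$. In both cases we again contradict the choice of $x$.

Now form $x'$ from $x$ by the rule that gives $X'$ from $X$, putting $x'_i=0$ for $i<j-1$. Then $x'\succeq_{j-1}X'$. By the two claims and Lemma~\ref{facts}(a),
$$\sum_{i\ge j}\big(\partial_i(x_i)-\partial_i(X_i)\big)=\sum_{i\ge j-1}\big(\partial_i(x'_i)-\partial_i(X'_i)\big),$$
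and the right side is non-negative because $X'$ is rigid.
\end{proof}

We now introduce the vectors that describe max-lex. Let $0\le m<t$ and $0\le r\le\binom t{m+1}$. Let $r_i$ be the number of $i$-sets contained in at least one of the first $r$ $(m+1)$-sets in colex. Thus $r_{m+1}=r$ and $r_{i-1}=\partial_i(r_i)$ for $0\le i\le m+1$. Define $\Phi=\Phi(t,m,r)$ by
$$\Phi_i=\binom ti+r_{i-1}\quad(0\le i\le m),\qquad\Phi_{m+1}=r+r_m,\qquad\Phi_i=0\quad(i>m+1).$$
Since $r_i\le\binom ti$, we have $\Phi_i\le\binom{t+1}i$ for all $i$. By Lemma~\ref{facts}(a) and (e),
\begin{equation}\label{dphi}
\partial\Phi(t,m,r)=\Phi(t,m-1,r_m)\quad(m\ge1),\qquad\partial\Phi(t,0,r)=(r_0,0,0,\dots).
\end{equation}

\begin{lem}\label{phirigid}
The vector $\partial^c\Phi(t,m,r)$ is rigid for every $c\ge0$.
\end{lem}

\begin{proof}
First we show by induction on $p$ that every vector $Y=(Y_0,\dots,Y_p,0,\dots)$ with $Y_{i-1}=\partial_i(Y_i)$ for $1\le i\le p$ is rigid. This is clear if $p=0$ or $Y_p=0$. Otherwise choose $a\ge p$ with $\binom ap\le Y_p<\binom{a+1}p$. By Lemma~\ref{facts}(a), the $(a,p)$-reduction of $Y$ is defined and is a vector of the same kind with $p-1$ in place of $p$. So Lemma~\ref{reduce} applies. In particular $Y=(r_0,\dots,r_{m+1},0,\dots)$ is rigid.

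By \eqref{dphi} it is enough to treat $c=0$. By Lemma~\ref{reduce} it is then enough to show that the $(t,m)$-reduction
$$X=(r_0,\dots,r_{m-1},\,0,\,r+r_m,\,0,\dots)$$
of $\Phi$ is rigid. Let $x\succeq_jX$. If $j>m$ then \eqref{rigid} follows from Lemma~\ref{facts}(b), so let $j\le m$. Put $b=\sigma_{m+1}(x)\ge r+r_m$. Suppose that $b_0$ of the first $b$ $(m+1)$-sets avoid $1$ and $b_1$ contain $1$. Then $b_0\ge r$ by Lemma~\ref{facts}(e). Splitting the shadow in the same way gives $\partial_{m+1}(b)\ge\partial_{m+1}(b_0)+\partial_m(b_1)$. The vector $y=(x_0,\dots,x_{m-1},x_m+b_1,b_0,0,\dots)$ satisfies $y\succeq_jY$. Therefore
$$\sum_{i\ge j}\partial_i(x_i)\ge\sum_{i\ge j}\partial_i(y_i)\ge\sum_{i\ge j}\partial_i(Y_i)=\sum_{i\ge j}\partial_i(X_i),$$
where we used (b), the rigidity of $Y$, and (e) in turn.
\end{proof}

Every integer $M\ge1$ can be written as
\begin{equation}\label{rep}
M=\binom tk+r,\qquad t=k+m,\quad m\ge0,\quad0\le r\le\binom t{k-1}=\binom t{m+1}.
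\end{equation}
With this notation, put
$$\Phi(M)=\Phi(t,m,r),\qquad L(M)=\binom t{m-1}+r_m,\qquad S_j(M)=\sigma_j(\partial\Phi(M)).$$
When $M$ has two representations \eqref{rep}, they give the same values. Each entry of $\Phi(M)$ is non-decreasing in $M$, and $\sigma_{j+1}(\Phi(M))=0$ if $M\le\binom{k+j}k$. For $j\le m$ we read off from \eqref{dphi} that
\begin{equation}\label{S}
S_j(M)=\sum_{i=j}^{m-1}\binom ti+\sum_{i=j-1}^mr_i,\qquad\sigma_j(\Phi(M))=M+S_j(M).
\end{equation}

To see the connection with max-lex (compare \cite[Section 3]{Jaf}), note that $\M_k(M)$ consists of $[t]^{(k)}$ and $r$ sets containing $t+1$. Its unions are the members of $[t]^{(\ge k)}$ and the subsets of $[t+1]$ that contain one of these $r$ sets. After reversing the order of $[t]$, the complements in $[t+1]$ of the $r$ sets are the first $r$ $(m+1)$-sets in colex. So, by \eqref{dphi}, for every $c\ge0$,
\begin{equation}\label{count}
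u_{k+c}(\M_k(M))=\sum_{i=0}^{m-c}\binom ti+\sum_{i=0}^{m+1-c}r_i=\sigma_0(\partial^c\Phi(M)).
\end{equation}

The following inequality will carry our induction from one level to the next.

\begin{lem}\label{step}
Let $j\ge0$, $M\ge1$ and $0\le e\le\min\{M,\binom{k+j-1}k\}$. Then
$$M-e+S_j(M+\partial_k(e))\ge\sigma_j(\Phi(M)).$$
\end{lem}

\begin{proof}
If $M\le\binom{k+j-1}k$ then the right side is zero. So assume that $M>\binom{k+j-1}k$, and write $M$ as in \eqref{rep}, with $m\ge j-1$. Put $w=\partial_k(e)$ and $C=\binom t{m+1}$. Then $\kappa_{k-1}(w)\ge e$ and $w\le\binom{k+j-1}{k-1}\le C$. We first show that
\begin{equation}\label{window}
L(M+w)-L(M)\ge e.
\end{equation}
If $r+w\le C$, the left side is $\partial_{m+1}(r+w)-\partial_{m+1}(r)\ge\kappa_{k-1}(w)$, by Lemma~\ref{facts}(d). Otherwise, by (b) and (d), it is
$$\partial_{m+1}(C)-\partial_{m+1}(r)+\partial_{m+2}(r+w-C)\ge\partial_{m+1}(C)-\partial_{m+1}(C-w)=\kappa_{k-1}(w).$$
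This proves \eqref{window}.

Let $K=\binom{k+j}k$. By \eqref{S}, the function $S_j-L$ is non-decreasing from $K$ onwards. If $M\ge K$, then \eqref{window} gives $S_j(M+w)\ge S_j(M)+e$, and we are done by \eqref{S}.

If $M<K$, then $m=j-1$ and
$$\sigma_j(\Phi(M))=r+r_m=M+L(M)-L(K).$$
Moreover $S_j(M+w)\ge L(M+w)-L(K)$. Indeed, the right side is at most zero if $M+w\le K$, and otherwise we use the monotonicity of $S_j-L$. Together with \eqref{window}, this gives the result.
\end{proof}

We turn to the set pairs. Let $(A_i,B_i)_{i=1}^N$ be a set-pair system with $|A_i|=k$ for all $i$. Let $n_j$ be the number of $B_i$ of size $j$, and let $N_j$ be the number of size at least $j$. Let $f_j$ be the number of $j$-sets contained in some $B_i$, and write $f=(f_0,f_1,\dots)$. No $B_i$ is contained in another, so Kruskal--Katona gives $f_i\ge n_i+\partial_{i+1}(f_{i+1})$. Summing,
\begin{equation}\label{tail}
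\sigma_j(f)\ge N_j+\sigma_j(\partial f).
\end{equation}

We use the polynomial form of Lov\'asz's general position proof of Bollob\'as's theorem \cite{BF,Lov}. Growth of graded ideals has been applied to set pairs of unequal sizes before, in the exterior algebra \cite{HW,SW}. Let $R_j$ be the space of real forms of degree $j$ in $y_0,\dots,y_k$, so that $\dim R_j=\binom{k+j}k$. To each point $v$ of the ground set assign a linear form $\ell_v$, with all the coefficients algebraically independent over $\mathbb Q$. Any $k+1$ of these forms are linearly independent. So we can choose $\xi_i\in\mathbb R^{k+1}\setminus\{0\}$ such that $\ell_v(\xi_i)=0$ if and only if $v\in A_i$. Put $P_i=\prod_{v\in B_i}\ell_v$. Then
\begin{equation}\label{diag}
P_i(\xi_l)\ne0\quad\text{if and only if}\quad l=i.
\end{equation}

For a subspace $U\subseteq R_j$, let $R_1U$ be the span of all products of a linear form with a member of $U$. Macaulay's theorem \cite{Mac} (see \cite[Section 4.2]{BH}) says that, for given $\dim U$, the dimension of $R_1U$ is least when $U$ is spanned by the lexicographically largest monomials. In our notation it reads
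\begin{equation}\label{mac}
\dim R_1U\ge\dim U+\partial_k(\dim U).
\end{equation}
To check this, send $y_0^{c_0}\cdots y_k^{c_k}$ to $\{c_k+1,\,c_k+c_{k-1}+2,\dots,c_k+\dots+c_1+k\}$. In each degree this turns decreasing lexicographic order into colex. The multiples of a lexicographic segment in the next degree form the segment ending at $y_k$ times its last monomial. Multiplying by $y_k$ adds $1$ to every element of the corresponding $k$-set, so Lemma~\ref{facts}(e) gives the length of the new segment.

Let $J_j$ be the degree $j$ part of the ideal generated by $P_1,\dots,P_N$, with $J_{-1}=0$. For $j\ge-1$ put
$$e_j=\dim J_j,\qquad M_j=e_j+N_{j+1}.$$
By \eqref{diag}, every form in $R_1J_{j-1}$ vanishes at every $\xi_i$ with $|B_i|=j$. Hence the $n_j$ forms $P_i$ of degree $j$ are linearly independent modulo $R_1J_{j-1}$. By \eqref{mac} we get $e_j\ge n_j+e_{j-1}+\partial_k(e_{j-1})$, that is,
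\begin{equation}\label{growth}
M_j\ge M_{j-1}+\partial_k(e_{j-1})\quad(j\ge0),\qquad M_{-1}=N.
\end{equation}
We can now put the pieces together.

\begin{lem}\label{key}
For every $j\ge-1$ we have $f\succeq_{j+1}\Phi(M_j)$. In particular $f\succeq_0\Phi(N)$.
\end{lem}

\begin{proof}
We use downward induction on $j$. For large $j$ we have $M_j=e_j\le\binom{k+j}k$, so $\sigma_{j+1}(\Phi(M_j))=0$ and there is nothing to prove.

Suppose that the statement holds for some $j\ge0$, and put $M=M_{j-1}$ and $e=e_{j-1}$. By \eqref{growth} we have $f\succeq_{j+1}\Phi(M+\partial_k(e))$, and hence also $f\succeq_{j+1}\Phi(M)$. By Lemma~\ref{phirigid} we have $\sigma_j(\partial f)\ge S_j(M+\partial_k(e))$. Since $N_j=M-e$, inequality \eqref{tail} and Lemma~\ref{step} give
$$\sigma_j(f)\ge M-e+S_j(M+\partial_k(e))\ge\sigma_j(\Phi(M)).$$
Thus $f\succeq_j\Phi(M_{j-1})$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{pairs}]
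In Theorem~\ref{pairs} we may assume that all $|A_i|=k$, by adding new points to the $A_i$. The $i$-sets that can be obtained by deleting at least $c$ elements from some $B_l$ form the $c$-fold shadow of a family of $f_{i+c}$ sets of size $i+c$. By Kruskal--Katona there are at least $(\partial^cf)_i$ of them. By Lemma~\ref{key} and repeated use of Lemma~\ref{phirigid}, we have $\partial^cf\succeq_0\partial^c\Phi(N)$. So by \eqref{count} the total number of such sets is at least
$$\sigma_0(\partial^cf)\ge\sigma_0(\partial^c\Phi(N))=u_{k+c}(\M_k(N)).$$
This proves Theorem~\ref{pairs}. If the system comes from a family $\A$ of $k$-sets by Lemma~\ref{canon}, then $F$ maps these sets injectively to unions of size at least $k+c$. Hence
\begin{equation}\label{uf}
u_{k+c}(\A)\ge\sigma_0(\partial^cf),
\end{equation}
and so $u_n(\A)\ge u_n(\M_k(N))$ for all $n\ge k$. For $n<k$ we have $u_n=u_k$. Finally, the $\omega$-weight of $\gen\A$ equals $\omega(k)u_k(\A)+\sum_{n>k}(\omega(n)-\omega(n-1))u_n(\A)$, which gives the weighted statement.
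\end{proof}

The remainder of this section is devoted to Theorem~\ref{second}. From now on $N=\binom tk$ and $m=t-k\ge1$.

Let $U\subseteq R_m$ have codimension $c=\sum_{i=s}^m\binom{a_i}i$, where $a_m>\dots>a_s\ge s\ge1$. Green's theorem \cite{Gre} (see \cite[Section 4.2]{BH}) says that the restriction of $U$ to a generic hyperplane has codimension at most $\sum_{i=s}^m\binom{a_i-1}i$ among the forms of degree $m$ on that hyperplane. This sum is the number of sets avoiding $1$ among the first $c$ $m$-sets in colex. So by Lemma~\ref{facts}(e),
\begin{equation}\label{green}
\text{if the restriction has codimension at least $d$, then }c\ge d+\partial_m(d).
\end{equation}
We use this to show that if the $A_i$ do not lie in a $t$-set and no $B_i$ is small, then several $B_i$ are large.

\begin{lem}\label{big}
Let $(A_i,B_i)_{i=1}^N$ be a set-pair system with $|A_i|=k$ and $|B_i|\ge m$ for all $i$. If $|\bigcup_iA_i|>t$, then $N_{m+1}\ge m$.
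\end{lem}

\begin{proof}
Call $i$ \emph{large} if $|B_i|>m$, and suppose that there are fewer than $m$ large indices. For each large $i$, some product of $m$ linear forms is non-zero at $\xi_i$ and vanishes at $\xi_l$ for every other large $l$. These products, together with the $P_i$ of degree $m$, show that evaluation at $\xi_1,\dots,\xi_N$ maps $R_m$ onto $\mathbb R^N$. As $\dim R_m=N$, this map is a bijection.

Put $C=\binom{t-1}{k-1}=\binom{t-1}m$. Since $kN=tC$ and $|\bigcup_iA_i|>t$, some point $v$ lies in exactly $d$ of the $A_i$, where $1\le d<C$. Let
$$I_1=\{i:|B_i|=m,\ v\in B_i\},\qquad I_0=\{i:|B_i|=m,\ v\notin A_i\cup B_i\}.$$
Then $N_{m+1}\ge N-d-|I_0|-|I_1|$.

The forms $P_i/\ell_v$ with $i\in I_1$ span a space $U_1\subseteq R_{m-1}$ of dimension $|I_1|$. They vanish at the $N-d-|I_1|$ points $\xi_l$ with $v\notin A_l$ and $l\notin I_1$. Hence $\dim R_1U_1\le|I_1|+d$. By \eqref{mac} we get $\partial_k(|I_1|)\le d$, so $|I_1|\le\kappa_{k-1}(d)$.

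The forms $P_i$ with $i\in I_0$ span a space $U_0\subseteq R_m$ of codimension $N-|I_0|$. They do not involve $\ell_v$, so by algebraic independence the hyperplane $\ell_v=0$ is generic for $U_0$. This hyperplane contains $d$ of the points $\xi_l$. Every form in $U_0$ vanishes at these points, while forms of degree $m$ can take arbitrary values there. So the restriction of $U_0$ has codimension at least $d$, and \eqref{green} gives $N-|I_0|\ge d+\partial_m(d)$.

Combining these bounds and using Lemma~\ref{facts}(d), we obtain
$$N_{m+1}\ge\partial_m(d)-\kappa_{k-1}(d)=\partial_m(d)+\partial_m(C-d)-\partial_m(C).$$
Take copies of the colex segments of $m$-sets of lengths $d$ and $C-d$, on ground sets whose intersection is an $m$-set belonging to both copies. Their union has $C-1$ members, and their shadows share $m$ sets. By Kruskal--Katona,
$$\partial_m(d)+\partial_m(C-d)-m\ge\partial_m(C-1)=\partial_m(C),$$
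where the equality holds because $\kappa_{k-1}(1)=0$. So $N_{m+1}\ge m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
The family $\E$ is $\M_k(N+1)$ with $[k]$ removed. As $k\ge2$, every subset of $[t]$ of size more than $k$ is still a union, and it follows that the only unions lost are $[k]$ and $[k]\cup\{t+1\}$. In particular $|\gen\E|=|[t]^{(\ge k)}|+2^{m+1}-2$.

The vector $\Phi(N+1)$ has entries $\binom ti+\binom{m+1}{i-1}$ for $i\le m$, and entry $m+2$ at level $m+1$. Let $Z$ be obtained from it by lowering this last entry to $m$. Since $\kappa_1(2)=1$ and $\kappa_2(1)=0$, Lemma~\ref{facts}(d) shows that $\partial Z$ is $\partial\Phi(N+1)$ with its entry $\binom{m+2}m$ at level $m$ lowered by one, and that $\partial^2Z=\partial^2\Phi(N+1)$. So by \eqref{count} and \eqref{S},
\begin{align}
u_{k+c}(\E)&=\sigma_0(\partial^cZ)&&(c\ge0),\label{EZ}\\
\sigma_j(Z)&=N+S_j(N+1)-1=N+\sigma_j(\partial Z)&&(0\le j\le m).\label{Z}
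\end{align}

All the vectors $\partial^cZ$ are rigid. For $c\ge2$ this is Lemma~\ref{phirigid}. For $Z$, take the $(t,m)$-reduction and then the $(m+1,m-1)$-reduction. For $\partial Z$, take the $(t,m-1)$-reduction and then, if $m\ge2$, the $(m+1,m-2)$-reduction. In both cases only one non-zero entry remains, so Lemma~\ref{reduce} applies.

Now take the set-pair system given by Lemma~\ref{canon} for $\A$. By \eqref{uf}, \eqref{EZ} and rigidity, it is enough to prove that $f\succeq_0Z$. Let $q=\min\{m,|B_1|,\dots,|B_N|\}$.

\medskip\noindent\textbf{Claim.} $f\succeq_{q+1}Z$.

\medskip\noindent\textit{Proof of Claim.} If $q=m$, then $\sigma_{m+1}(f)\ge N_{m+1}\ge m$ by Lemma~\ref{big}, as required. So let $q<m$, and put $j=q+1$, $e=e_q=n_q\ge1$ and $w=\partial_k(e)$. Since $e\le\binom{t-1}k$, we have $2\le w\le\binom{t-1}{k-1}<\binom t{m+1}$. Also $M_q=N$, so \eqref{growth} and Lemma~\ref{key} give $f\succeq_{j+1}\Phi(N+w)$. Hence $f\succeq_{j+1}Z$, and by \eqref{tail} and Lemma~\ref{phirigid},
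$$\sigma_j(f)\ge N-e+S_j(N+w).$$
In view of \eqref{Z}, it remains to show that $S_j(N+w)-S_j(N+1)\ge e-1$. Consider how the terms $r_m$ and $r_{m-1}$ in \eqref{S} grow as $r$ goes from $1$ to $w$. By Lemma~\ref{facts}(d) we have $\partial_{m+1}(w+1)-\partial_{m+1}(1)\ge\kappa_{k-1}(w)\ge e$. Each $(m+1)$-set after the first in colex adds at most $m$ sets to the shadow, so $r_m$ grows by at least $e-m$. The second $(m+1)$-set alone adds $\binom m2\ge m-1$ to $r_{m-1}$. No other term decreases, so the total growth is at least $e-1$. This proves the claim.

\medskip
Finally, let $0\le j\le q$ and suppose that $f\succeq_{j+1}Z$. Then $N_j=N$, so \eqref{tail}, the rigidity of $Z$ and \eqref{Z} give $\sigma_j(f)\ge N+\sigma_j(\partial Z)=\sigma_j(Z)$. By downward induction, $f\succeq_0Z$.
\end{proof}

\section{Related results}

Lemma~\ref{canon} applies to any antichain, and it produces chains as well as large sets. Combining it with Theorem~\ref{pairs} therefore gives a form of Theorem~\ref{main} in which the generators may have different sizes and the conclusion refers only to the inclusion order on $\gen\A$.

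\begin{prop}
Let $k\ge2$, and let $\A$ be an antichain of $N$ sets, each of size at most $k$. Then for every $c\ge0$, at least $u_{k+c}(\M_k(N))$ members of $\gen\A$ are at the top of a chain of $c+1$ members of $\gen\A$.
\end{prop}

Applying Lemma~\ref{canon} to $\M_k(N)$ itself gives a set-pair system for which Theorem~\ref{pairs} holds with equality for every $c$. We also note that monotonicity of the weight cannot be dropped from Theorem~\ref{main}. For $k,N\ge2$, a family of $N$ disjoint $k$-sets generates no set of size $k+1$, whereas $\M_k(N)$ does.

When $N=\binom tk$, Theorem~\ref{second} shows that the family minimizing $|\gen\A|$ is unique up to isomorphism. This can fail for other $N$. For example, the families
$$\M_3(5)=\{123,124,134,234,125\}\qquad\text{and}\qquad\{134,145,235,245,345\}$$
each generate five $3$-sets, three $4$-sets and one $5$-set, but only the first has a point lying in a single member. We have not determined all the extremal families, and we leave this as a question.

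\begin{ques}
For which $N$ and $k$ is $\M_k(N)$, up to isomorphism, the only family $\A$ of $N$ $k$-sets that minimizes $|\gen\A|$?
\end{ques}

\end{document}
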